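\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mth}{Main Theorem}
\newtheorem*{mtr}{Main Theorem Revisited}
\newtheorem{lema}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of robust transitivity]
{A short proof of robust transitivity for volume expanding endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lizana and Pujals gave conditions under which a volume expanding
endomorphism of the $n$-dimensional torus keeps all of its pre-orbits dense
after perturbation, and is therefore robustly transitive. We give a short
elementary proof of their theorem. It uses no shadowing lemma, conjugacy or
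locally maximal set: the key fact is that a bounded subset of $\R^n$ has the
same diameter as its boundary. One of the original hypotheses turns out to be
unnecessary, and a geometric form of the theorem holds on every closed
manifold.
\end{abstract}

\maketitle

\section{Introduction}

A dense orbit can be destroyed by an arbitrarily small perturbation, so it is
natural to look for mechanisms that protect it. For diffeomorphisms, the
first such mechanisms beyond uniform hyperbolicity were found by Shub
\cite{Shub71}, Ma\~n\'e \cite{Mane}, and Bonatti and D\'{\i}az \cite{BD}. In
the $C^1$ topology, they always come with a dominated splitting \cite{BDP}.

Endomorphisms behave differently. Lizana and Pujals \cite{LP} found a
criterion for robust transitivity on the torus that involves no splitting. It
combines volume expansion with a condition on large arcs, in the spirit of a
condition of Pujals and Sambarino \cite{PS} for partially hyperbolic
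diffeomorphisms. The purpose of this note is to give a short proof of that
criterion.

We first fix the terminology, which is that of \cite{LP}. For a closed
Riemannian manifold $M$ and $r\geq1$, let $E^r(M)$ be the space of $C^r$ maps
from $M$ to itself, with the $C^r$ topology. Let
$\pi:\R^n\to\T^n=\R^n/\Z^n$ be the projection.

\begin{defi}
A map $f\in E^1(M)$ is \emph{volume expanding} if $|\det Df|>\sigma$
everywhere, for some $\sigma>1$. It is \emph{expanding} on a set $X$ if, for
some $\lambda>1$, we have $|Df(x)v|\geq\lambda|v|$ for all $x\in X$ and
$v\in T_xM$.
\end{defi}

\begin{defi}\label{diam}
Let $U\subset\T^n$ be open and let $\widetilde U$ be the part of
$\pi^{-1}(U)$ that lies in a fundamental domain. Measuring distances in
$\R^n$ with the maximum norm, put
\[
\diam(U)=\diam(\widetilde U),\qquad
\diam_{int}(U^c)=\min_{v\in\Z^n\setminus\{0\}}
\dist(\widetilde U,\widetilde U+v).
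\]
Likewise, the diameter of an arc in $\T^n$ is the diameter of a lift.
\end{defi}

\begin{defi}
The \emph{pre-orbit} of a point $x$ is the set $\bigcup_{k\geq1}f^{-k}(x)$.
The map $f$ is \emph{transitive} if it has a dense forward orbit, and
\emph{$C^r$ robustly transitive} if all maps in a $C^r$ neighborhood of $f$
are transitive.
\end{defi}

\begin{mth}
Let $n\geq2$, $r\geq1$, and let $f\in E^r(\T^n)$ be a volume expanding map
all of whose pre-orbits are dense. Assume that for some open set
$U_0\subset\T^n$ and some $0<\delta_0<\diam_{int}(U_0^c)$:
\begin{enumerate}
\item $\diam(U_0)<1$, and $f$ is expanding on $U_0^c$;
\item each arc in $U_0^c$ whose diameter exceeds $\delta_0$ contains a point
whose forward orbit stays in $U_0^c$.
\end{enumerate}
Then all pre-orbits of $g$ are dense, for every $g$ in a $C^1$ neighborhood
of $f$. Consequently $f$ is $C^r$ robustly transitive.
\end{mth}

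This statement contains the Main Theorem of \cite{LP}, which assumes more.
There the orbit in (2) must avoid, from time $1$ on, an open neighborhood
$U_1$ of $\overline{U_0}$, and a third hypothesis requires
$U_1^c\subset f(U_1^c)$. We need neither condition.

The difficulty is that hypothesis (2) is not obviously preserved by
perturbation. Lizana and Pujals handle it in four steps
\cite[\S\S2.2--2.4]{LP}. They embed an expanding set in a locally maximal
one, continue that set by shadowing, extend the resulting conjugacy to a
neighborhood, and prove that the set separates certain cylinders. Here these
steps are replaced by two inequalities, displayed in \eqref{key}, for the maps
$H_k=G^{-k}\circ F^k$, where $F$ and $G$ are lifts of $f$ and $g$.

Several ingredients come from earlier work. The use of volume growth in the
universal cover, of an expanding set that separates, and of the approximate
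density of perturbed pre-orbits is taken from \cite{LP}. The maps $H_k$ are
the classical approximations to the conjugacy between two expanding maps,
going back to Shub \cite{Shub69}. Our observation is that one need not pass
to a limit. Each $H_k$ is already a homeomorphism of all of $\R^n$, and it is
enough to control it on the expanding set.

Components of invariant open sets were used to prove transitivity by
Andersson \cite{A}, and volume is compared with diameter by Andersson and
Ranter \cite{AR}, in both cases on $\T^2$ and under different hypotheses.
Iglesias, Lizana and Portela \cite{ILP} carry out the strategy of \cite{LP}
directly for examples with unstable cones. We know of no earlier proof of the
general criterion other than the original one, which is also the one followed
in the recent application to flows in \cite{ABMR}.

\section{Proof of the Main Result}

Distances are Euclidean except in the proof of Lemma \ref{sep}, and
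$\Ball_\rho(y)$ is the closed ball of radius $\rho$ about $y$. We begin with a
standard remark on lifts.

\begin{obs}\label{lifts}
A volume expanding map of $\T^n$ is a covering, so its lifts are
diffeomorphisms of $\R^n$. Fix a lift $F$ of $f$. The matrix function
$(DF)^{-1}$ is continuous and periodic. Hence $F^{-1}$ is Lipschitz, say with
constant $L$, and $D(F^{-1})=(DF)^{-1}\circ F^{-1}$ is uniformly continuous.

A map $g$ that is $C^1$ close to $f$ still satisfies $|\det Dg|>\sigma$, and
it has a lift $G$ such that $G-F$ is periodic and $C^1$ small. We always use
this lift. For $z=G(w)$,
\[
|G^{-1}(z)-F^{-1}(z)|=|F^{-1}(F(w))-F^{-1}(G(w))|\leq L\sup|F-G|.
\]
So, as $g\to f$ in the $C^1$ topology, $G^{-1}\to F^{-1}$ and
$D(G^{-1})=(DG)^{-1}\circ G^{-1}\to D(F^{-1})$ uniformly on $\R^n$.
\end{obs}

The expanding set that we use is
\[
\Lambda=\{y\in\R^n:\ f^k(\pi(y))\notin U_0\text{ for all }k\geq0\}.
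\]
It is closed, and $F(\Lambda)\subset\Lambda$.

\subsection{Sketch of the Proof}

The set $\Lambda$ cuts $\R^n$ into pieces of bounded size. The homeomorphism
$H_k$ moves the points of $\Lambda$ by a bounded amount, so $H_k(\Lambda)$
also cuts $\R^n$ into pieces of bounded size, uniformly in $k$. For large
$k$, every point of $H_k(\Lambda)$ is very close to any given lifted
pre-orbit of $g$. Thus, if a ball missed the closure of that pre-orbit, each
of its iterates would fit in one piece. Volume expansion forbids this.

\subsection{The Expanding Set Separates}

\begin{lema}\label{sep}
Every connected component of $\R^n\setminus\Lambda$ has diameter at most
$C=3\sqrt n$.
\end{lema}

\begin{proof}
We work with the maximum norm and prove the bound $3$. If $U_0$ is empty then
$\Lambda=\R^n$, so assume that it is not. Put
$d=\diam_{int}(U_0^c)\leq1$ and choose $0<a<b<d$ with $b-a>\delta_0$. Call the
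sets $\widetilde U_0+v$, $v\in\Z^n$, \emph{islands}. Their union is
$\pi^{-1}(U_0)$, their diameters are less than $1$, and their mutual distances
are at least $d$.

Suppose the bound fails. Then the open set $\R^n\setminus\Lambda$ contains an
arc $\gamma$ of diameter greater than $3$. We claim that some subarc of
diameter greater than $\delta_0$ misses all the islands. This is clear if
$\gamma$ itself misses them. If $\gamma$ meets an island $I$, the function
$\dist(\cdot,I)$ takes on $\gamma$ the value $0$ and a value greater than $1$.
So it maps some subarc onto $[a,b]$. That subarc has diameter at least $b-a$.
It misses $I$ because $a>0$, and the other islands because $b<d$. This proves
the claim.

Shorten the subarc, if necessary, so that its diameter lies in
$(\delta_0,1)$. It then projects injectively to an arc in $U_0^c$, and by
hypothesis (2) it contains a point of $\Lambda$. This contradicts the choice
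of $\gamma$.
\end{proof}

\subsection{Choosing the Neighborhood of $f$}

For $x\in\R^n$ put
\[
P_g(x)=\bigcup_{k\geq1}G^{-k}(x+\Z^n).
\]
This is the full preimage under $\pi$ of the pre-orbit of $\pi(x)$ by $g$.

\begin{lema}\label{nbhd}
There are $\rho>0$, $0<\theta<1$ and a $C^1$ neighborhood $\mathcal U$ of $f$
such that every $g\in\mathcal U$ satisfies $|\det Dg|>\sigma$ and:
\begin{enumerate}
\item[(a)] for every $y\in\Lambda$, the map $G^{-1}$ is $\theta$-Lipschitz on
$\Ball_\rho(F(y))$ and sends this ball into $\Ball_\rho(y)$;
\item[(b)] for all $x,p\in\R^n$, the set $P_g(x)$ meets $\Ball_\rho(p)$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) By hypothesis (1), $\|D(F^{-1})\|\leq\lambda^{-1}$ on $F(\Lambda)$. Fix
$\theta\in(\lambda^{-1},1)$. By Remark \ref{lifts}, there is $\rho>0$ such
that, for all $g$ close enough to $f$,
\[
\|D(G^{-1})\|\leq\theta\ \text{ on }\bigcup_{y\in\Lambda}\Ball_\rho(F(y)),
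\qquad \sup|G^{-1}-F^{-1}|\leq(1-\theta)\rho .
\]
The first inequality makes $G^{-1}$ $\theta$-Lipschitz on
$\Ball_\rho(F(y))$. By the second, the center of this ball is sent within
$(1-\theta)\rho$ of $y$. So the whole ball is sent within $\rho$ of $y$.

(b) By periodicity, it suffices to consider $x,p\in[0,1]^n$. Since the
pre-orbits of $f$ are dense, for each such pair there are $k\geq1$ and
$v\in\Z^n$ with
\[
|F^{-k}(x+v)-p|<\rho .
\]
With $k$ and $v$ fixed, this strict inequality persists for all $(x',p',g)$ in
a product neighborhood of $(x,p,f)$. Cover the compact set
$[0,1]^n\times[0,1]^n$ by finitely many of the neighborhoods of $(x,p)$ so
obtained, and intersect the corresponding neighborhoods of $f$.
\end{proof}

\subsection{End of the Proof of the Main Theorem}\label{end}

Fix $g\in\mathcal U$ and $x\in\R^n$, and let $K$ be the closure of $P_g(x)$.
Then $G^{-1}(K)\subset K$, and we must show that $K=\R^n$.

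Consider the homeomorphisms $H_k=G^{-k}\circ F^k$ of $\R^n$, $k\geq1$. Let
$y\in\Lambda$. Applying Lemma \ref{nbhd}(a) along the orbit of $y$, we see
that $G^{-k}$ is $\theta^k$-Lipschitz on $\Ball_\rho(F^k(y))$ and sends it into
$\Ball_\rho(y)$. By Lemma \ref{nbhd}(b), the ball $\Ball_\rho(F^k(y))$ contains a
point of $K$, and the image of that point under $G^{-k}$ is again in $K$.
Therefore
\begin{equation}\label{key}
|H_k(y)-y|\leq\rho
\quad\text{and}\quad
\dist(H_k(y),K)\leq\theta^k\rho
\qquad\text{for all }y\in\Lambda,\ k\geq1 .
\end{equation}

Suppose that a closed ball $B$ of positive radius is disjoint from $K$, and
let $m\geq1$. The set $Q=G^m(B)$ is compact, connected and disjoint from $K$.
Choose $k$ with $\theta^k\rho<\dist(Q,K)$. By the second inequality in
\eqref{key}, $Q$ misses $H_k(\Lambda)$. Hence the connected set $H_k^{-1}(Q)$
lies in one component $D$ of $\R^n\setminus\Lambda$, that is,
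$Q\subset H_k(D)$.

We have $\partial D\subset\Lambda$, and $\diam D\leq C$ by Lemma \ref{sep}.
Since $H_k$ is a homeomorphism of $\R^n$, the set $H_k(D)$ is bounded and its
boundary is $H_k(\partial D)$. A bounded subset of $\R^n$ has the same
diameter as its boundary, because the segment between two of its points can
be prolonged to a segment with both ends on the boundary. So the first
inequality in \eqref{key} gives
\[
\diam Q\leq\diam H_k(D)=\diam H_k(\partial D)\leq C+2\rho .
\]
As $G$ is a diffeomorphism with $|\det DG|>\sigma$, it follows that
\[
\sigma^m\vol(B)\leq\vol(Q)\leq(C+2\rho)^n .
\]
This is false for large $m$. Hence $K=\R^n$, and all pre-orbits of $g$ are
dense.

In particular, for every nonempty open set $V\subset\T^n$, the open set
$\bigcup_{k\geq1}g^{-k}(V)$ is dense. Let $V$ range over a countable basis. By
Baire's theorem these sets have a common point, and its forward orbit is
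dense. Thus $g$ is transitive. Since $\mathcal U\cap E^r(\T^n)$ is a $C^r$
neighborhood of $f$, the proof is complete. \qed

\subsection{The Main Theorem Revisited}

Lizana and Pujals also give a geometric version of their theorem, in terms of
a locally maximal expanding set \cite[\S2.8]{LP}, and they conjecture that the
theorem extends to manifolds that carry expanding maps
\cite[Conjecture 1]{LP}. Definition \ref{diam} is specific to the torus, but
the conclusion of Lemma \ref{sep} makes sense on any manifold. Taking it as
the hypothesis gives the following complement to the Main Theorem.

\begin{mtr}
Let $M$ be a closed connected Riemannian manifold with universal cover
$\pi:\widetilde M\to M$, and let $f\in E^1(M)$ be a volume expanding map all
of whose pre-orbits are dense. Assume that $f$ is expanding on a compact set
$X$ with $f(X)\subset X$, and that the components of
$\widetilde M\setminus\pi^{-1}(X)$ have uniformly bounded diameter. Then all
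pre-orbits of $g$ are dense, for every $g$ in a $C^1$ neighborhood of $f$.
\end{mtr}

\begin{proof}
Put $\Lambda=\pi^{-1}(X)$. Replace $\Z^n$ by the deck group and $[0,1]^n$ by a
compact set that projects onto $M$. Let $G$ be the lift of $g$ that is
uniformly close to $F$, and take $\rho$ smaller than the convexity radius.
Then Remark \ref{lifts}, Lemma \ref{nbhd} and \eqref{key} carry over with the
same proofs. As in Section \ref{end}, each $G^m(B)$ lies in a bounded open set
$E=H_k(D)$ with $\diam\partial E\leq R:=C+2\rho$. It remains to bound
$\vol(E)$ in terms of $R$ and $M$ alone.

The manifold $\widetilde M$ has infinite volume, since $F$ is a volume
expanding diffeomorphism of it. So $E\neq\widetilde M$, and
$\partial E\neq\emptyset$. Fix $o\in\widetilde M$ and put $s=R+\diam M$. After
a deck transformation, $\partial E\subset\Ball_s(o)$. Then
$E\setminus\Ball_s(o)$ is open and closed in $\widetilde M\setminus\Ball_s(o)$,
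so it is a union of bounded components of that set.

A component of $\widetilde M\setminus\Ball_s(o)$ that is not contained in
$\Ball_{s+1}(o)$ meets the sphere of radius $s+1$ about $o$: follow a minimizing
geodesic toward $o$. This sphere is compact and is covered by the components,
which are open and disjoint, so only finitely many of them meet it. Hence $E$
lies in the union of $\Ball_{s+1}(o)$ and finitely many bounded sets that do
not depend on $E$. This gives the required bound.
\end{proof}

\end{document}
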